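# A short proof of the Cantrell–Sert limit theorems for hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantrell and Sert proved a law of large numbers for subadditive functions on a hyperbolic group. For strongly irreducible proximal representations they also proved large deviation estimates, a central limit theorem with error $O(\log n/\sqrt n)$, and Brownian limit laws on the boundary. We give a short proof of all these results and improve the error to $O(1/\sqrt n)$. The proof reduces everything to loops at a single vertex of the geodesic automaton. From random matrix theory it quotes only the classical facts about Lyapunov exponents of independent products.

## 1. Results

Let $\Gamma$ be a non-elementary hyperbolic group with a finite symmetric generating set $S$. Write $|g|$ for word length, $S_n$ for the sphere of radius $n$, $\mathbf u_n$ for the uniform probability on $S_n$, and $\lambda>1$ for the growth rate of $\#S_n$.

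A *Patterson–Sullivan measure* $\nu$ is any weak limit point, on $\Gamma\cup\partial\Gamma$, of the normalisations of
$$\sum_{|g|\le N}\lambda^{-|g|}\delta_g\quad(N\to\infty)\qquad\text{or}\qquad\sum_{g}\lambda^{-s|g|}\delta_g\quad(s\downarrow1).$$
For $\xi\in\partial\Gamma$, let $(\xi_n)$ be a measurably chosen geodesic ray from $1$ to $\xi$.

**Theorem A.** *Let $\varphi:\Gamma\to\mathbb R$ satisfy $\varphi(gh)\le\varphi(g)+\varphi(h)$. There is $\Lambda\ge0$ such that $\varphi/n\to\Lambda$ in probability and in mean under $\mathbf u_n$, and $\varphi(\xi_n)/n\to\Lambda$ for $\nu$-almost every $\xi$.*

A semigroup in $\mathrm{GL}_d(\mathbb R)$ is *strongly irreducible* if it preserves no finite union of proper nonzero subspaces. It is *proximal* if it contains a sequence $A_n$ such that $A_n/\|A_n\|$ tends to a matrix of rank one.

**Theorem B.** *Let $\rho:\Gamma\to\mathrm{GL}_d(\mathbb R)$, $d\ge2$, have strongly irreducible and proximal image. Let $\varphi(g)=\log\|\rho(g)\|$ for any operator norm. Then $\Lambda>0$, and there is $\sigma>0$ such that the following hold.*

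1. *For every $\varepsilon>0$, both $\mathbf u_n(|\varphi-n\Lambda|>\varepsilon n)$ and $\nu(|\varphi(\xi_n)-n\Lambda|>\varepsilon n)$ decay exponentially in $n$.*

2. *There is $C$ such that for all $n\ge1$ and $t\in\mathbb R$,*
$$\left|\mathbf u_n\Big(\frac{\varphi-n\Lambda}{\sqrt n}\le t\Big)-\frac1{\sigma\sqrt{2\pi}}\int_{-\infty}^te^{-s^2/2\sigma^2}\,ds\right|\le\frac C{\sqrt n}.$$

3. *Let $W_n\in C[0,1]$ interpolate linearly the values $W_n(k/n)=(\varphi(\xi_k)-k\Lambda)/(\sigma\sqrt n)$. Under $\nu$, $W_n$ converges in law to Brownian motion. For $\nu$-almost every $\xi$, the limit points of $W_n/\sqrt{2\log\log n}$ are exactly the absolutely continuous $f$ with $f(0)=0$ and $\int_0^1f'^2\le1$.*

**Theorem C.** *Let $\Gamma$ act by isometries on a geodesic Gromov-hyperbolic space $H$, let $o\in H$, and put $\varphi(g)=d_H(o,go)$. Then the conclusion of B(1) holds. If $\Gamma$ contains two loxodromics with disjoint fixed point sets, then $\Lambda>0$.*

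### Previous work

These theorems are due to Cantrell and Sert [CS, Theorems 1.1, 1.5, 1.6 and 1.8–1.11], with $C\log n/\sqrt n$ in B(2). We have made their implicit assumption $d\ge2$ explicit and restored a square root missing from the normalisation in B(3). I know of no other proof, and no better rate, in this generality.

Earlier counting central limit theorems, for other classes of functions, are due to Calegari–Fujiwara [CF], Cantrell [Ca] and Gekhtman–Taylor–Tiozzo [GTT2]. For norms of *independent* matrix products, the rate $n^{-1/2}$ was obtained by Cuny–Dedecker–Merlevède–Peligrad [CDMP] under a fourth moment, and by Cai–Shao–Xiao–Zhang [CSXZ] under a third moment.

### What is new

The contribution is the shorter proof and the removal of the logarithm in B(2). No result of [CS] is used.

| Task | Tool in [CS] | Argument here |
|---|---|---|
| Pass the hypotheses to components of the automaton, and compare components | A density theorem of [GMM], the Goldsheid–Margulis theorem, ergodicity of $\nu$ | One pigeonhole argument (Lemma 1) |
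| Limit laws on one component, and $\sigma>0$ | Bougerol's limit theorems for Markovian products | One eigenvalue and its first two derivatives (§§4–5) |
| Pass from vectors to matrix norms | Markovian extensions of estimates of Benoist–Quint and Xiao–Grama–Liu | Choose the vector at random (§6) |
| Pass from Markov chains to spheres | Several auxiliary measures and logarithmic truncation | An exact decomposition (Lemma 2) |

Several ideas are borrowed. Loop semigroups were used for counting in [GTT1]. The covering property in Lemma 1 appears in [GMM, §4], where it rests on work of Arzhantseva–Lysenok [AL]; we prove it directly. Components are compared through their pressures in [CT]. The operator method is that of Nagaev, Le Page and Bougerol (see [B, BL]), and martingale approximation goes back to Gordin.

### Quoted results

**(T1) Growth** (Coornaert [Co]). There is $C_0$ with $C_0^{-1}\lambda^n\le\#S_n\le C_0\lambda^n$ for all $n$.

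**(T2) Coding** (Cannon; see [GH, Ch. 9]). There is a finite directed graph, with edges labelled by $S$ and with a vertex $*$, such that multiplying labels gives a bijection from the paths of length $n$ starting at $*$ onto $S_n$, for every $n$.

**(T3) Lyapunov exponents** (Furstenberg, Guivarc'h–Raugi; see [BL, Part A, Ch. III]). Let $B_k=X_1\cdots X_k$, where the $X_i\in\mathrm{GL}_d(\mathbb R)$ are i.i.d. with $\mathbb E\log^+\|X_1^{\pm1}\|<\infty$. Suppose the support of their law generates a strongly irreducible semigroup. Define
$$\gamma_1=\lim k^{-1}\mathbb E\log\|B_k\|,\qquad\gamma_1+\gamma_2=\lim k^{-1}\mathbb E\log\|\wedge^2B_k\|.$$

- (a) $k^{-1}\mathbb E\log\|xB_k\|\to\gamma_1$ uniformly over unit row vectors $x$.
- (b) If $|\det X_1|=1$ and the semigroup is unbounded, then $\gamma_1>0$.
- (c) If the semigroup is proximal, then $\gamma_1>\gamma_2$.

**(T4) Martingales** ([HH, Ch. 4], [St]). Let $M_k$ be a martingale with bounded increments whose conditional variances converge almost surely, in Cesàro mean, to a constant $s^2>0$. Then the linear interpolations of $k/n\mapsto M_k/(s\sqrt n)$ satisfy both conclusions of B(3).

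We also use the Perron–Frobenius and Kingman theorems, analytic perturbation of a simple isolated eigenvalue [K, Ch. VII], Esseen's smoothing inequality [F, XVI.3], and Neumann's lemma [N]: if a group is covered by finitely many cosets of subgroups, one of these subgroups has finite index. The last assertion of Theorem C needs one more result, stated in §7.

Constants $c,C>0$ may change from line to line. The symbol $\asymp$ means equality up to such constant factors.

## 2. Loops

Put $(g|h)=\frac12(|g|+|h|-|g^{-1}h|)$. Hyperbolicity provides a constant $\delta$ with the following *thinness* property. If $0\le k\le(g|h)$ is an integer, then the prefixes of length $k$ of any geodesic words for $g$ and $h$ are within distance $\delta$. With (T1), this gives
$$\#\{y\in S_n:(a|y)\ge k\}\le C\lambda^{n-k}\qquad(a\in\Gamma,\ k\in\mathbb Z),\tag{1}$$
because the prefix of $y$ of length $k$ has boundedly many possible values.

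Every subadditive $\varphi$ satisfies
$$|\varphi(agb)-\varphi(g)|\le K(|a|+|b|),\qquad K=\max_S|\varphi|.\tag{2}$$
By thinness, changing the ray from $1$ to $\xi$ therefore changes $\varphi(\xi_n)$ by at most $K\delta$. So the choice of rays is immaterial. Likewise, the almost sure statements hold simultaneously for all rays representing $\xi$.

In the graph of (T2), discard the vertices not reachable from $*$. Then every path spells a geodesic word, and a path is determined by its initial vertex and its label in $\Gamma$. Hence there are $\asymp\lambda^n$ paths of length $n$, and the graph has spectral radius $\lambda$.

Call a strongly connected component *maximal* if its spectral radius is $\lambda$. **Mark one vertex in each maximal component.** For a marked vertex $v$, let $p$ be the period of its component, let $T\subset\Gamma$ be the set of labels of loops at $v$, and put $T_n=T\cap S_n$. Then $T$ is a semigroup containing $1$, and word length is additive on $T$.

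Let $\beta$ be a positive right eigenvector of the adjacency matrix of this component. The *Parry chain* on the component follows an edge $u\to u'$ with probability $\beta(u')/(\lambda\beta(u))$. Write $\mathbb P_u$ for its law when started at $u$, $v_n$ for its position at time $n$, and $g_n$ for the label of its first $n$ steps.

Each loop of length $n$ has probability exactly $\lambda^{-n}$. Thus
$$\lambda^{-n}\#T_n=\mathbb P_v(v_n=v)\ge c\qquad\text{for all large }n\in p\mathbb N.\tag{3}$$
Let $\tau_0<\tau_1<\cdots$ be the times at which the chain is at $v$. The labels of the excursions between these times are i.i.d. Their law $\mu$ has finite mean length $\bar\tau$, and its support generates $T$ as a monoid.

**Lemma 1 (covering).** *For each marked vertex there is a finite set $F\subset\Gamma$ with $\Gamma=FTF$.*

*Proof.* By (1) and (3), there are integers $R$ and $n_0\ge2R$ with the following property. For every $a\in\Gamma$ and every multiple $n\ge n_0$ of $p$, at least $c\lambda^n$ elements $y\in T_n$ satisfy $|ay|\ge|a|+|y|-2R$. The same holds with $ya$ in place of $ay$.

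Fix $g$ with $|g|\ge2R$; shorter elements can be put into $F$. Call $(x,y)\in T\times T$ *good* if $|x|,|y|\ge n_0$ and
$$|xg|\ge|x|+|g|-2R,\qquad|xgy|\ge|xg|+|y|-2R.$$
For a good pair, $h=xgy$ satisfies
$$(x|h)\ge|x|-2R,\qquad(xg|h)\ge|xg|-2R.\tag{4}$$

Let $N\in p\mathbb N$ be large. Choosing first $|x|$, then $x$, then $y$, we find at least $cN\lambda^N$ good pairs with $|x|+|y|=N$. Their products $xgy$ lie in a ball with at most $C\lambda^{N+|g|}$ elements. So, as $N$ grows, some $h$ arises from arbitrarily many good pairs.

Given $h$, the element $x$ determines $y$. By (1) and (4), only boundedly many $x$ of each length can occur. Hence some $h$ arises from two good pairs $(x,y)$ and $(x',y')$ with $|x'|\ge|x|+|g|$.

Put $i=|x|-2R$ and $j=|xg|-2R$. Then $0\le i\le j\le|x'|-2R\le(x'|h)$. Let $x'_i,x'_j$ be the prefixes of the loop $x'$ of lengths $i,j$. By (4) and thinness, applied through a geodesic word for $h$, the point $x$ is within $2R+2\delta$ of $x'_i$, and $xg$ is within $2R+2\delta$ of $x'_j$.

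Thus $g$ equals $(x'_i)^{-1}x'_j$ up to a factor of length at most $2R+2\delta$ on each side. The element $(x'_i)^{-1}x'_j$ labels a path in the component of $v$. Adding boundedly many edges at each end turns this path into a loop at $v$. None of these bounds depends on $g$. ∎

Choosing one factorisation $g=ftf'$ for each $g$, and using (2), we obtain:

**(★)** *There is a boundedly-many-to-one map $\Gamma\to T$ that changes word length, and any given subadditive function, by a bounded amount.*

Next, represent $g\in S_n$ by its path from $*$. Cut the path at its first and last visits to the set of marked vertices, so that $g=awb$. Put $D=|a|+|b|$. If the path visits no marked vertex, put $D=n$.

**Lemma 2 (trimming).** *There is $\theta<1$ such that $\mathbf u_n(D=k)\le C(k+1)\theta^k$ for all $n,k$. Given $(a,b)$, the path $w$ is uniform among the loops of length $n-D$ at the endpoint of $a$.*

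*Proof.* No path joins two different marked vertices. Indeed, suppose one of length $\ell$ did, and let $N$ be a large common multiple of the periods. Attach loops of total length $N$ at its two ends. By (3), this gives at least $cN\lambda^N$ paths of length $N+\ell$. They are distinct, because the time of leaving the first component determines the length of the first loop. This is too many paths.

Therefore $w$ is a loop. Replacing it by any loop of the same length at the same vertex leaves $a$ and $b$ unchanged, which proves uniformity.

By Perron–Frobenius, deleting the marked vertices makes the spectral radius strictly less than $\lambda$. So, for some $\theta<1$, at most $C(\theta\lambda)^j$ paths of length $j$ have no marked interior vertex. Hence at most $C(k+1)(\theta\lambda)^k\lambda^{n-k}$ elements of $S_n$ have $D=k$. ∎

**Lemma 3 (boundary).** *The measure $\nu$ is the law of the endpoint of a random infinite path from $*$ with two properties.*

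- *(i) The label of its first $n$ steps has law at most $C\mathbf u_n$.*
- *(ii) Almost surely it reaches a marked vertex. Given the path up to the first such visit, the remainder is the Parry chain started there.*

*Proof.* View the measures defining $\nu$ on the compact space of finite and infinite paths from $*$. This space maps continuously to $\Gamma\cup\partial\Gamma$. Along a subsequence the measures converge to some $\hat\nu$ that projects to $\nu$. The normalising constants tend to infinity, so $\hat\nu$ is carried by infinite paths.

Let $[a]$ be the open and closed set of paths that begin with $a$, and let $u$ be the endpoint of $a$. Let $m_j(u)\le C\lambda^j$ count the paths of length $j$ from $u$. Before normalisation, $[a]$ has mass
$$\lambda^{-|a|}\sum_{j\le N-|a|}\lambda^{-j}m_j(u)\qquad\text{or}\qquad\lambda^{-s|a|}\sum_j\lambda^{-sj}m_j(u).$$
Replacing $N-|a|$ by $N$ does not affect the normalised limit. So in both cases $\hat\nu[a]=q(u)\lambda^{-|a|}$ for some function $q$ on the vertices. This proves (i).

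By the count in Lemma 2, the probability of avoiding marked vertices for $n$ steps is $O(\theta^n)$. If $a$ ends at a marked vertex and $t$ is a loop there, then $\hat\nu[at]=\lambda^{-|t|}\hat\nu[a]$. So the successive excursions after $a$ have the same joint law as in the Parry chain. This proves (ii). ∎

## 3. The law of large numbers and positivity of $\Lambda$

**Proof of Theorem A.** Fix a marked vertex $v$. The stationary Parry chain is ergodic and gives $v$ positive mass. By Kingman's theorem and (2), there is $\Lambda\in\mathbb R$ with $\varphi(g_n)/n\to\Lambda$, $\mathbb P_v$-almost surely. By (★), for large $n$,
$$\#\{g\in S_n:|\varphi(g)-n\Lambda|>\varepsilon n\}\le C\sum_{|m-n|\le C}\lambda^m\,\mathbb P_v\big(|\varphi(g_m)-m\Lambda|>\varepsilon m/2\big)=o(\lambda^n).$$
This is convergence in probability. It also shows that $\Lambda$ does not depend on $v$.

Convergence in mean follows because $\varphi/n$ is uniformly bounded on $S_n$. Since $S_n$ is symmetric and $\varphi(g)+\varphi(g^{-1})\ge\varphi(1)\ge0$, we get $\Lambda\ge0$. The statement for $\nu$ follows from Lemma 3(ii) and (2). ∎

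Looking along the return times, we also obtain
$$\varphi(g_{\tau_k})/k\to\bar\tau\Lambda\qquad\mathbb P_v\text{-almost surely and in mean}.\tag{5}$$

**Lemma 4.** *The group $\langle T\rangle$ has finite index in $\Gamma$. If $\rho(\Gamma)$ is strongly irreducible, proximal or unbounded, then $\rho(T)$ has the same property.*

*Proof.* By Lemma 1, finitely many cosets of conjugates of $\langle T\rangle$ cover $\Gamma$. Neumann's lemma gives finite index.

A finite union of subspaces preserved by $T$ is preserved by $\langle T\rangle$. The union of its finitely many $\Gamma$-translates is then preserved by $\Gamma$. So strong irreducibility passes to $\rho(T)$.

Every sequence in $\Gamma$ has a subsequence of the form $ft_nf'$, with $f,f'$ fixed and $t_n\in T$. So proximality and unboundedness pass to $\rho(T)$ as well. ∎

Now let $\rho$ be strongly irreducible and $\varphi=\log\|\rho\|$. By symmetry, $\log|\det\rho|$ has mean zero on each sphere. Dividing $\rho$ by $|\det\rho|^{1/d}$ therefore leaves $\Lambda$ unchanged. If the resulting image is bounded, then $\Lambda=0$. Otherwise Lemma 4, (T3b) and (5) give $\Lambda>0$.

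Thus *$\Lambda>0$ exactly when $\rho(\Gamma)$ is not relatively compact in $\mathrm{PGL}_d(\mathbb R)$*. This recovers [CS, Proposition 1.4] and proves that $\Lambda>0$ in Theorem B.

## 4. One eigenvalue, and large deviations

In §§4–6 we assume the hypotheses of Theorem B. Changing the norm changes $\varphi$ by a bounded amount, which affects none of the conclusions. We therefore use Euclidean norms.

Matrices act on row vectors. Points of the projective space $\mathrm P$ are represented by unit vectors, and $\|x\wedge y\|$ is the distance between them. Write $x\cdot A=xA/\|xA\|$. Fix a marked vertex $v$ and put $A_n=\rho(g_n)$.

Let $V$ be the cyclic class of $v$ in its component. The $p$-step Parry chain is irreducible and aperiodic on $V$. For $\alpha\in(0,1]$, let $\mathcal B$ be the Banach space of functions $f:V\times\mathrm P\to\mathbb C$ with finite norm $\|f\|_\infty+[f]$, where
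$$[f]=\max_{u}\sup_{x\ne y}\frac{|f(u,x)-f(u,y)|}{\|x\wedge y\|^\alpha}.$$
Define
$$\mathcal L_zf(u,x)=\mathbb E_u\big[\|xA_p\|^zf(v_p,x\cdot A_p)\big].$$
The expectation is a finite sum, so $\mathcal L_z$ is an entire family of bounded operators on $\mathcal B$. The power $\mathcal L_z^k$ is given by the same formula with $kp$ in place of $p$.

**Lemma 5.** *For a suitable $\alpha$, there are holomorphic maps $z\mapsto\kappa(z)\in\mathbb C$ and $z\mapsto f_z\in\mathcal B$ on a disc about $0$, real for real $z$, such that*
$$\kappa(0)=0,\qquad f_0=1,\qquad\mathcal L_zf_z=e^{p\kappa(z)}f_z,\qquad\|\mathcal L_z^k\|\le C|e^{kp\kappa(z)}|\quad(k\ge0).$$

*Proof.* The matrix $A_n$ multiplies the distance between $x$ and $y$ by at most $e^J$, where
$$J=\log\|\wedge^2A_n\|-\log\|xA_n\|-\log\|yA_n\|.$$
Put $k=\lfloor n/\bar\tau\rfloor$. Replacing $n$ by $\tau_k$ changes $J$ by at most $C|n-\tau_k|$, which has expectation $o(n)$ by the law of large numbers. The element $g_{\tau_k}$ is $g_{\tau_0}$, which has finite mean length, followed by $k$ independent excursions. So Lemma 4 and (T3a) give
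$$\mathbb E_uJ=-k(\gamma_1-\gamma_2)+o(n),$$
uniformly in $u,x,y$.

By (T3c), we can fix $n=mp$ with $\mathbb E_uJ\le-1$ for all $u,x,y$. For this $n$, $J$ is uniformly bounded. Hence $\mathbb E_ue^{\alpha J}\le1-\alpha+C\alpha^2\le1-\alpha/2$ for small $\alpha$, and
$$[\mathcal L_0^mf]\le(1-\alpha/2)[f].$$

The functions independent of $x$ form an $\mathcal L_0$-invariant subspace $\mathbb C^V$. On $\mathcal B/\mathbb C^V$, the seminorm $[\,\cdot\,]$ is equivalent to the quotient norm, so $\mathcal L_0$ has spectral radius less than $1$ there. On $\mathbb C^V$, it acts as a primitive stochastic matrix. Thus $1$ is an algebraically simple eigenvalue of $\mathcal L_0$, and the rest of the spectrum lies in a disc of radius less than $1$.

For small $z$, analytic perturbation gives
$$\mathcal L_z^k=e^{kp\kappa(z)}\Pi_z+O(r^k)$$
with $r<1$, where $\kappa(z)$ and the rank-one eigenprojections $\Pi_z$ are holomorphic. Shrink the disc so that $|e^{p\kappa(z)}|\ge r$, and put $f_z=\Pi_z1$. For real $z$ the operator commutes with complex conjugation, so $\kappa(z)$ and $f_z$ are real. ∎

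To pass between vectors and norms, let $x$ be a **uniformly random** unit vector. For any invertible $A$ there is a unit vector $e$ with $\|xA\|\ge\|A\|\,|\langle x,e\rangle|$ for all $x$. Therefore
$$\log\|xA\|\le\log\|A\|,\qquad\mathbb P\big(\log\|A\|-\log\|xA\|>s\big)\le Ce^{-s}\quad(s\ge0).\tag{6}$$

For large $n=kp$, let $w$ be uniform in $T_n$ and independent of $x$. Set
$$X=\varphi(w),\qquad Y=\log\|x\rho(w)\|.$$
All loops of length $n$ have probability $\lambda^{-n}$. Writing $\mathbf 1_v$ for the indicator of $\{v\}\times\mathrm P$, we get
$$\mathbb Ee^{zY}=\frac{\lambda^n}{\#T_n}\int(\mathcal L_z^k\mathbf 1_v)(v,x)\,dx.$$
By (3) and Lemma 5, the holomorphic function $e^{-n\kappa(z)}\mathbb Ee^{zY}$ is bounded on a fixed disc, uniformly in $n$. It equals $1$ at $z=0$. The Schwarz lemma gives, uniformly in $n$,
$$\mathbb Ee^{zY}=e^{n\kappa(z)}\big(1+O(|z|)\big).\tag{7}$$

**Proof of B(1).** For small real $z$, (6) and (7) give $\mathbb Ee^{zX}\asymp\mathbb Ee^{zY}\asymp e^{n\kappa(z)}$. By (★),
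$$\int e^{z\varphi}\,d\mathbf u_n\le Ce^{n\kappa(z)}\qquad\text{for all }n.\tag{8}$$
Markov's inequality, applied at $z$ and at $-z$ for small $z>0$, yields
$$\mathbf u_n\big(|\varphi-n\kappa'(0)|>\varepsilon n\big)\le Ce^{-n(\varepsilon z-Cz^2)}.$$
This decays exponentially once $z$ is small enough. Comparing with Theorem A gives $\kappa'(0)=\Lambda$. The estimate for $\nu$ follows from Lemma 3(i). ∎

Since $T_n\subset S_n$, the reverse of (8) also holds, with another constant, for large $n\in p\mathbb N$. Hence
$$\kappa(z)=\limsup_{n\to\infty}\frac1n\log\int e^{z\varphi}\,d\mathbf u_n$$
for small real $z$. In particular, **$\kappa$ is the same for all marked vertices**. We will take $\sigma^2=\kappa''(0)$.

## 5. Positive variance and Brownian limits

Start the Parry chain at $u\in V$ and fix a unit vector $x$. Then $Z_k=(v_{kp},x\cdot A_{kp})$ is a Markov chain with transition operator $\mathcal L_0$. Expand
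$$\log f_z=z\psi+\tfrac12z^2\chi+O(z^3),$$
where $\psi$ and $\chi$ are real continuous functions on $V\times\mathrm P$. Put
$$M_k=\log\|xA_{kp}\|-kp\Lambda+\psi(Z_k)-\psi(Z_0).$$
For every starting point, the eigenvalue equation says that
$$\mathbb E\exp\big(z\log\|xA_p\|-p\kappa(z)+\log f_z(Z_1)-\log f_z(Z_0)\big)=1.$$
Differentiate once and twice at $z=0$, and use the Markov property. With $\mathcal F_k$ the history up to time $kp$, we obtain
$$\begin{aligned}\mathbb E[M_{k+1}-M_k\mid\mathcal F_k]&=0,\\ \mathbb E[(M_{k+1}-M_k)^2\mid\mathcal F_k]&=p\kappa''(0)+(\chi-\mathcal L_0\chi)(Z_k).\end{aligned}\tag{9}$$
So $M_k$ is a martingale with bounded increments.

**Lemma 6.** $\kappa''(0)>0$.

*Proof.* Suppose $\kappa''(0)\le0$, and start $Z$ at a point where $\chi$ is minimal. The conditional variance in (9) is then a sum of two nonpositive terms, so both vanish. Thus, for every possible first step, $M_1=0$ and $Z_1$ again minimises $\chi$. By induction this persists along every path.

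After first walking to $v$, we may assume that the starting point is $(v,x)$. Then $\|x\rho(t)\|\asymp e^{\Lambda|t|}$ for all $t\in T$. By irreducibility, some vectors $x\rho(t_1),\dots,x\rho(t_d)$ with $t_i\in T$ form a basis. Applying the estimate to each $t_it$ gives $\|\rho(t)\|\asymp e^{\Lambda|t|}$.

Let $G$ be the closure of $\{e^{-\Lambda|t|}\rho(t):t\in T\}$ in the space of all matrices. It is a compact semigroup not containing $0$. So every element of $G$ has spectral radius $1$. By proximality, $G$ contains a rank-one matrix $ab$, with $a$ a column and $b$ a row. For $A\in G$, the spectral radius of $abA$ is $|bAa|$. Therefore
$$(bA')A(A''a)=\pm1\qquad\text{for all }A',A,A''\in G.$$
By irreducibility, the rows $bA'$ contain a basis, and so do the columns $A''a$. Hence there are only finitely many possibilities for $A$. So $G$ is finite and consists of the invertible matrices $e^{-\Lambda|t|}\rho(t)$ themselves. This contradicts $ab\in G$, since $d\ge2$. ∎

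**Proof of B(3).** By Lemma 3(ii), we may condition on a finite initial path and assume that the ray continues as the Parry chain from a marked vertex $v$. Take $x$ uniform and independent of the ray. By (2), (6) and the Borel–Cantelli lemma,
$$\varphi(\xi_n)-n\Lambda=M_{\lfloor n/p\rfloor}+O(\log n)\qquad\text{almost surely}.\tag{10}$$

The sum $\sum_{j<k}(\chi-\mathcal L_0\chi)(Z_j)$ differs by a bounded amount from
$$\sum_{j<k}\big(\chi(Z_{j+1})-\mathcal L_0\chi(Z_j)\big).$$
The latter is a martingale with bounded increments, so it is $o(k)$ almost surely. By (9), the conditional variances of $M$ converge almost surely in Cesàro mean to $p\sigma^2>0$.

Now apply (T4). The time change $k=\lfloor n/p\rfloor$ turns $p\sigma^2$ into $\sigma^2$. After division by $\sqrt n$, the error in (10) tends to zero almost surely, uniformly over times up to $n$. The constants $\Lambda$ and $\sigma$ do not depend on $v$, so we can remove the conditioning. ∎

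## 6. The Berry–Esseen bound

Let $\Phi_n$ be the distribution function of the normal law with mean $n\Lambda$ and variance $n\sigma^2$. Its density is at most $C/\sqrt n$. It suffices to prove B(2) for large $n$.

**Step 1: loops acting on a random vector.** Take $n\in p\mathbb N$ and $X,Y$ as in §4. We have $\kappa(it)=it\Lambda-\sigma^2t^2/2+O(|t|^3)$. For a small fixed $\eta>0$ and $|t|\le\eta$, (7) therefore gives
$$E_n(t):=\big|\mathbb Ee^{it(Y-n\Lambda)}-e^{-n\sigma^2t^2/2}\big|\le C(|t|+n|t|^3)e^{-n\sigma^2t^2/4}.$$
Esseen's inequality yields
$$\sup_y|\mathbb P(Y\le y)-\Phi_n(y)|\le\frac1\pi\int_{-\eta}^{\eta}\frac{E_n(t)}{|t|}\,dt+\frac{24\|\Phi_n'\|_\infty}{\pi\eta}\le\frac C{\sqrt n}.\tag{11}$$

**Step 2: norms of loops.** By (6), there is a constant $s_0$ with $\mathbb P(X-Y\le s_0\mid w)\ge\frac12$. So (11) implies that, for every $y$,
$$\mathbb P(y<X\le y+1)\le2\,\mathbb P(y-s_0<Y\le y+1)\le C/\sqrt n.$$
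Using (6) again, conditionally on $w$,
$$0\le\mathbb P(Y\le y)-\mathbb P(X\le y)\le\sum_{j\ge0}Ce^{-j}\,\mathbb P(y+j<X\le y+j+1)\le\frac C{\sqrt n}.$$
Thus (11) also holds with $X=\varphi(w)$ in place of $Y$, for every marked vertex.

**Step 3: spheres.** Now let $n$ be any large integer. Decompose a uniform $g\in S_n$ as $awb$, as in Lemma 2, and condition on $(a,b)$ with $D\le n/2$. Then $w$ is a uniform loop of length $n-D$, and $|\varphi(g)-\varphi(w)|\le KD$. Also
$$\sup_y|\Phi_{n-D}(y\pm KD)-\Phi_n(y)|\le CD/\sqrt n.$$
By Step 2, the conditional distribution function of $\varphi(g)$ is within $C(1+D)/\sqrt n$ of $\Phi_n$. Averaging, and using the exponential tail of $D$ from Lemma 2, gives
$$\sup_y|\mathbf u_n(\varphi\le y)-\Phi_n(y)|\le\frac C{\sqrt n}\int(1+D)\,d\mathbf u_n+\mathbf u_n(D>n/2)\le\frac C{\sqrt n}.$$
This proves B(2) and completes the proof of Theorem B. ∎

## 7. Proof of Theorem C

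This section is independent of §§4–6. Write $(\cdot|\cdot)_o$ for the Gromov product in $H$, and put
$$\Delta(h,g)=\varphi(hg)-\varphi(h)-\Lambda|g|=\varphi(g)-\Lambda|g|-2(h^{-1}o|go)_o.$$

**Step 1: $\Delta(h,\cdot)/n\to0$ in $\mathbf u_n$-probability, uniformly in $h$.** By Theorem A, it suffices to show that the set
$$E=\{g\in S_n:\varphi(g)\le(\Lambda+\varepsilon/2)n,\ (h^{-1}o|go)_o>\varepsilon n\}$$
has $o(\lambda^n)$ elements, uniformly in $h$. For $g,g'\in E$, hyperbolicity of $H$ gives $(go|g'o)_o\ge\varepsilon n-C$. So $y=g^{-1}g'$ satisfies $\varphi(y)\le(2\Lambda-\varepsilon)n+C$.

Fix an integer $R$. By (1), at most $C\lambda^{2n-R}$ pairs in $E\times E$ have $(g|g')\ge R$. For the other pairs, $2n-2R\le|y|\le2n$, so Theorem A leaves only $o(\lambda^{2n})$ possible values of $y$. Each value comes from at most $C\lambda^R$ pairs, by (1), because $(g^{-1}|y)\ge n-R$. Thus
$$\limsup_{n\to\infty}\ \sup_h\ \lambda^{-2n}(\#E)^2\le C\lambda^{-R}.$$
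Now let $R\to\infty$.

**Step 2: exponential decay.** For $s\ge0$, set
$$Q_n(s)=\sup_h\lambda^{-n}\sum_{g\in S_n}e^{s|\Delta(h,g)|}.$$
When $|gg'|=|g|+|g'|$, we have $\Delta(h,gg')=\Delta(h,g)+\Delta(hg,g')$. Since $S_{m+n}\subset S_mS_n$, it follows that $Q_{m+n}\le Q_mQ_n$.

Choose $L>0$ with $e^{\varepsilon L}>C_0$. Step 1 and the bound $|\Delta(h,g)|\le C|g|$ give $\limsup_mQ_m(L/m)\le C_0$. Fix $m$ with $Q_m(L/m)<e^{\varepsilon L}$, and put $s=L/m$. Then
$$\mathbf u_n(|\varphi-n\Lambda|>\varepsilon n)\le C_0e^{-s\varepsilon n}Q_n(s)\le C\big(e^{-\varepsilon L}Q_m(s)\big)^{n/m},$$
which decays exponentially. Lemma 3(i) gives the same for $\nu$.

**Step 3: positivity.** We use the positive drift theorem in the form of [G, Theorem 1.1]. It says that a countably supported i.i.d. random walk by isometries of $H$ has positive drift if the semigroup generated by its support contains two loxodromics with disjoint fixed point sets. By (5), it suffices to find such a pair in $T$.

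Apply Lemma 1 to the powers of a loxodromic and pass to a subsequence. This gives $t_n\in T$ with $t_n^{\pm1}o\to\zeta^\pm\in\partial H$. The sets $T\zeta^+$ and $T^{-1}\zeta^-$ are infinite. Otherwise $\langle T\rangle$ would have a finite orbit in $\partial H$, although by Lemma 4 it contains powers of both given loxodromics.

Choose $a_1,a_2,b_1,b_2\in T$ so that the four points $a_i\zeta^+$ and $b_i^{-1}\zeta^-$ are distinct. For each $i$, the elements $h_n=a_it_nb_i\in T$ satisfy $h_no\to a_i\zeta^+$ and $h_n^{-1}o\to b_i^{-1}\zeta^-$. So $d_H(o,h_no)\to\infty$ while $(h_no|h_n^{-1}o)_o$ stays bounded. By the standard local-to-global criterion, $h_n$ is loxodromic for large $n$, with fixed points tending to these two limits. Taking $i=1,2$ gives the required pair. ∎

## References

- **[AL]** G. Arzhantseva, I. Lysenok, *Growth tightness for word hyperbolic groups*, Math. Z. 241 (2002).
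- **[B]** P. Bougerol, *Théorèmes limite pour les systèmes linéaires à coefficients markoviens*, Probab. Theory Related Fields 78 (1988).
- **[BL]** P. Bougerol, J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators*, Birkhäuser, 1985.
- **[Ca]** S. Cantrell, *Statistical limit laws for hyperbolic groups*, arXiv:1905.08147.
- **[CDMP]** C. Cuny, J. Dedecker, F. Merlevède, M. Peligrad, *Berry–Esseen type bounds for the left random walk on $GL_d(\mathbb R)$ under polynomial moment conditions*, arXiv:2211.00998.
- **[CF]** D. Calegari, K. Fujiwara, *Combable functions, quasimorphisms, and the central limit theorem*, Ergodic Theory Dynam. Systems 30 (2010).
- **[Co]** M. Coornaert, *Mesures de Patterson–Sullivan sur le bord d'un espace hyperbolique au sens de Gromov*, Pacific J. Math. 159 (1993).
- **[CS]** S. Cantrell, C. Sert, *Counting and boundary limit theorems for representations of Gromov-hyperbolic groups*, arXiv:2201.00737.
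- **[CSXZ]** Z.-J. Cai, Q.-M. Shao, H. Xiao, Z.-S. Zhang, *Berry–Esseen bounds for products of random matrices under a $2+\delta$ polynomial moment*, arXiv:2610.33342.
- **[CT]** S. Cantrell, R. Tanaka, *The Manhattan curve, ergodic theory of topological flows and rigidity*, arXiv:2104.13451.
- **[F]** W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
- **[G]** S. Gouëzel, *Exponential bounds for random walks on hyperbolic spaces without moment conditions*, Tunisian J. Math. 4 (2022).
- **[GH]** É. Ghys, P. de la Harpe (eds.), *Sur les groupes hyperboliques d'après Mikhael Gromov*, Birkhäuser, 1990.
- **[GMM]** S. Gouëzel, F. Mathéus, F. Maucourant, *Entropy and drift in word hyperbolic groups*, Invent. Math. 211 (2018).
- **[GTT1]** I. Gekhtman, S. Taylor, G. Tiozzo, *Counting loxodromics for hyperbolic actions*, J. Topol. 11 (2018).
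- **[GTT2]** I. Gekhtman, S. Taylor, G. Tiozzo, *Central limit theorems for counting measures in coarse negative curvature*, Compos. Math. 158 (2022).
- **[HH]** P. Hall, C. C. Heyde, *Martingale Limit Theory and Its Application*, Academic Press, 1980.
- **[K]** T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.
- **[N]** B. H. Neumann, *Groups covered by permutable subsets*, J. London Math. Soc. 29 (1954).
- **[St]** V. Strassen, *Almost sure behavior of sums of independent random variables and martingales*, Proc. Fifth Berkeley Symposium, Vol. II, 1967.
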